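\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Recovering the momentum distribution of an excited BEC from free expansion:
exact decoupling of the radial quadrupolar mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The momentum distribution read from time-of-flight pictures of an elongated
Bose-Einstein condensate oscillates with its quadrupolar mode. We solve the resulting
deconvolution problem in collisionless Hartree-Fock theory for a cylindrical cloud,
with interactions acting throughout the expansion. Three pictures determine the mode
at any amplitude. If the noncondensed atoms are transversely ergodic, their in-trap
momentum distribution then follows in closed form, whatever their energy spectrum.
For a dilute halo it is a combination of two pixel values, and a second formula
includes phonons. Without ergodicity we bound the error in kinetic energy by a
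multiple of the chemical potential, and show that this order cannot be improved: two
states whose momentum distributions are at total variation distance $2/3$ give
identical pictures for every hold time, expansion time and radially symmetric
harmonic lens.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about excited and turbulent Bose-Einstein condensates (BEC)
comes from pictures taken after release from the trap. Such a picture is usually
read as a momentum distribution, and power laws are fitted to it
\cite{Thompson,Navon}. This reading is correct for an ideal gas at long times. It
fails for a Thomas-Fermi condensate, whose expansion is driven by interactions
\cite{Castin}.

Bahrami \textit{et al.}\ \cite{Bahrami} found a further obstacle. In a cigar-shaped
cloud, the extracted distribution changes with the time spent in the trap, and its
edge oscillates at the frequency of a quadrupolar mode. They concluded that a
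quantitative analysis requires separating the two, and left that problem open.

Later work has tested the ballistic reading or worked around its defects. It was
checked against Bragg spectroscopy in a box trap \cite{Navon} and applied to simulated
expansions \cite{Middleton}. Recent cigar experiments release the cloud at multiples
of the radial period and average over a narrow angular sector \cite{Sab}. The effect of
the condensate on the expanded profile of the other atoms has been computed for
thermal clouds \cite{Andersen} and for the quantum depletion \cite{Ross}, starting
from an assumed distribution. We know of no inversion that allows for the mode, the
interactions and an unknown spectrum together.

In this work we give such an inversion and determine its limits. We first remove the
mode. What remains is the in-trap \emph{density}, so a second step is needed to reach
the momentum distribution. We carry out that step for any transversely ergodic halo.
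We then show that some such hypothesis is unavoidable, and bound the error made
without it.

The first step applies a known tool, transverse scale invariance
\cite{Kagan,Pitaevskii}. It underlies the long-lived breathing of cigars
\cite{Chevy,Jackson}, and the map between trapped and free evolution has been observed
in two dimensions \cite{SaintJalm}. The second step adapts Eddington's inversion from
stellar dynamics \cite{Eddington}, where an ambiguity due to orbital anisotropy is also
familiar \cite{Binney}. The new results are the inversion formulas
(\ref{general})--(\ref{phonon}) and (\ref{cigar}), the bound (\ref{Delta}) and the
counterexample (\ref{table}).

\section{Model details}

We set $\hbar=m=\omega_r=1$, where $\omega_r$ is the radial trap frequency. The cloud
is uniform along $z$; a finite cigar is discussed later. The transverse position and
momentum are $\bm\rho=(x,y)$ and $\bm p$, and the axial momentum is $q$. The dipolar
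motion separates exactly in a harmonic trap and is removed by centering.

The condensate has wave function $\phi(\bm\rho,t)$ and density $n_c=|\phi|^2$. The
remaining atoms, which we call the halo, have phase-space occupation
$f(\bm\rho,\bm p,q,t)$ and density $\tilde n=\int f\,d^2p\,dq/(2\pi)^3$. With
$n=n_c+\tilde n$ and coupling constant $g>0$, the collisionless Hartree-Fock
equations \cite{ZNG} are
\begin{align}
i\partial_t\phi&=\left[-\tfrac12\nabla^2+\tfrac12\Omega^2\rho^2
 +g(n_c+2\tilde n)\right]\phi, \label{gp}\\
\partial_tf&=-\bm p\cdot\nabla f
 +\nabla\!\left(\tfrac12\Omega^2\rho^2+2gn\right)\cdot\nabla_pf . \label{vlasov}
\end{align}
Here $\Omega=1$ during the hold time $t_h$ and $\Omega=0$ during the expansion time
$T$. We consider solutions with finite width and energy that are determined by their
initial data.

The axial momentum is conserved, and after a long flight it is read from the
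position $z=qT$. The data are therefore the density $D(\bm\rho,q)$, per unit length of
the initial cloud. A side picture gives $\int D\,dx$, and for an axisymmetric cloud an
Abel transform of each row returns $D$.

Ref.~\cite{Bahrami} used $\omega_r=2\pi\times188$~Hz and $\omega_z=2\pi\times21$~Hz, and
found an oscillation near $360$~Hz. The only low-lying mode near that frequency is the
fast $m=0$ quadrupolar mode at $2\omega_r=2\pi\times376$~Hz \cite{Stringari}. In a long
cigar it is a radial breathing. This is the mode that we remove.

\section{Results}

\textbf{Result 1 (removal of the mode).} \textit{Every solution of
Eqs.~(\ref{gp})--(\ref{vlasov}) is the dilation, by a unique factor $\lambda(t)$, of
a trapped solution of constant width, which we call the mode-free solution. Let
$M=\int\rho^2n\,d^2\rho$, and let $M_j$ be its value after expansion for hold times
$t_h+j\pi/3$, $j=0,1,2$. Then in every picture}
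\begin{equation}
\lambda^2=\frac MC,\qquad
C=\frac{1}{1+T^2}\sqrt{\frac{2(M_0M_1+M_1M_2+M_2M_0)-M_0^2-M_1^2-M_2^2}{3}} .
\label{three}
\end{equation}
\textit{The rescaled picture $N(\bm X,q)=\lambda^2D(\lambda\bm X,q)$ is an in-trap
density of the mode-free solution.}

To derive this, take a complex solution of $\ddot\zeta+\Omega^2\zeta=0$ with
${\rm Im}(\zeta^*\dot\zeta)=1$, and put $\lambda=|\zeta|$, $\tau=\arg\zeta$. Then
$\dot\tau=\lambda^{-2}$ and
\begin{equation}
\lambda^3(\ddot\lambda+\Omega^2\lambda)=1 . \label{ermakov}
\end{equation}
Define $\bm X=\bm\rho/\lambda$, $\bm K=\lambda\bm p-\dot\lambda\bm\rho$ and
\begin{equation}
\phi=\lambda^{-1}e^{i\dot\lambda\rho^2/2\lambda}\,\bar\phi(\bm X,\tau),\qquad
f=\bar f(\bm X,\bm K,q,\tau). \label{scale}
\end{equation}
Since $d^2p=\lambda^{-2}d^2K$, both densities scale as $\lambda^{-2}$, so
$n=\lambda^{-2}\bar n$. Differentiation gives
\[
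\left(i\partial_t+\tfrac12\nabla^2-\tfrac12\Omega^2\rho^2\right)\phi
=\lambda^{-3}e^{i\dot\lambda\rho^2/2\lambda}
\left[i\partial_\tau+\tfrac12\nabla_X^2
-\tfrac12\lambda^3(\ddot\lambda+\Omega^2\lambda)X^2\right]\bar\phi ,
\]
and the interaction term carries the same prefactor. The characteristics of
Eq.~(\ref{vlasov}) become
\[
\frac{d\bm X}{d\tau}=\bm K,\qquad
\frac{d\bm K}{d\tau}=-\lambda^3(\ddot\lambda+\Omega^2\lambda)\bm X-\nabla_X(2g\bar n).
\]
By Eq.~(\ref{ermakov}), the pair $(\bar\phi,\bar f)$ obeys
Eqs.~(\ref{gp})--(\ref{vlasov}) with $\Omega=1$, \emph{whatever the function
$\Omega(t)$}. The halo may be fully three-dimensional, because $q$ enters only as a
label.

It remains to choose $\lambda$. The interaction force density is $-\nabla\Pi$, where
$\Pi=g(\tfrac12n_c^2+2n_c\tilde n+\tilde n^2)$ is also the interaction energy density.
If $E_k$ is the transverse kinetic energy, the virial identity in the trap is
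\[
\ddot M=4E_k-2M+4\int\Pi\,d^2\rho=4E_\perp-4M ,
\]
where $E_\perp=E_k+M/2+\int\Pi\,d^2\rho$ is conserved. Hence
$M=a+b\cos(2t+\vartheta)$, with $a>|b|$ because $M>0$. The barred solution has
constant width exactly when $\lambda^2=M/C$ for a constant $C$. For this choice
$\lambda^3(\ddot\lambda+\lambda)=(a^2-b^2)/C^2$, so Eq.~(\ref{ermakov}) forces
$C=\sqrt{a^2-b^2}$. This proves existence and uniqueness.

The barred solution does not feel the release, so $M=C\lambda^2$ also holds during
the expansion. Let $\zeta_{\rm tr}$ be the solution with the trap left on. Then
\begin{equation}
\zeta(t_h+T)=\zeta_{\rm tr}(t_h)+T\dot\zeta_{\rm tr}(t_h)
=\sqrt{1+T^2}\;\zeta_{\rm tr}(t_h+\arctan T). \label{lens}
\end{equation}
The picture therefore shows the mode-free solution at the time
$\tau=\arg\zeta_{\rm tr}(t_h+\arctan T)$, and
\begin{equation}
M=(1+T^2)\left[a+b\cos(2t_h+2\arctan T+\vartheta)\right]. \label{sinus}
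\end{equation}
For three phases spaced by $2\pi/3$, the values $m_j=a+b\cos\vartheta_j$ satisfy
$\sum m_j^2=3a^2+\tfrac32b^2$ and $\sum_{i<j}m_im_j=3a^2-\tfrac34b^2$. Thus
$2\sum_{i<j}m_im_j-\sum m_j^2=3C^2$, which is Eq.~(\ref{three}). The same algebra
gives the emittance of a particle beam from three profiles \cite{Minty}.

If the mode-free state is stationary, all rescaled pictures coincide. The squared
radius enclosing any fixed fraction of the atoms is then a pure sinusoid in $t_h$, at
any amplitude. This accounts for a coupling of the kind seen in Ref.~\cite{Bahrami}.
It does not explain the $4\%$ difference between $376$~Hz and the reported frequency.

\medskip
We now turn to the momentum distribution of the mode-free halo,
$P(\bm K,q)=\int\bar f\,d^2X/(2\pi)^3$. Write $s=X^2/2$ and $\varepsilon=K^2/2$. We call
a stationary axisymmetric state \emph{transversely ergodic} if
\begin{equation}
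\bar f=F\big(\varepsilon+U(s),q\big),\qquad U(s)=s+2g\bar n(s), \label{ergodic}
\end{equation}
with $F\ge0$ otherwise arbitrary. This includes every halo whose occupation depends
only on energy, thermal or not, and allows any anisotropy between axial and radial
motion.

Let the condensate occupy $s<s_c$. We assume that $U$ is continuous and that
$U(s)\ge U(s_c)$ for $s<s_c$. The latter holds in the Thomas-Fermi approximation at any
halo density: there $gn_c=\mu-s-2g\tilde n$, so $U=\mu+gn_c$, where $\mu$ is the chemical
potential.

\textbf{Result 2 (inversion).} \textit{For such a state, one rescaled picture
determines the halo completely. Read $U=s+2g\int N\,dq$ from the picture, and define $G$
by $G(U(s),q)=N(s,q)$ in the wings $s>s_c$. Then}
\begin{equation}
P(\varepsilon,q)=-\int_0^\infty(\partial_uG)\big(\varepsilon+U(s),q\big)\,ds .
\label{general}
\end{equation}
\textit{For a dilute halo around a Thomas-Fermi condensate this becomes}
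\begin{equation}
P(\varepsilon,q)=2N(\varepsilon+\mu,q)-N(\varepsilon+2\mu,q). \label{twoterm}
\end{equation}
\textit{In that case the projection $P'=\int P\,dK_x$ follows directly from the rescaled
side picture $I(Y,q)=\int N\,dX_x$:}
\begin{equation}
P'(K_y,q)=2I\Big(\sqrt{K_y^2+2\mu},\,q\Big)-I\Big(\sqrt{K_y^2+4\mu},\,q\Big).
\label{pixel}
\end{equation}

For the derivation, set $G(u,q)=(2\pi)^{-2}\int_u^\infty F(u',q)\,du'$. Using
$d^2K=2\pi\,d\varepsilon$, the halo density is $G(U(s),q)$, and in the wings this is all
of $N$. As $s$ runs over the wings, $U$ takes every value from its global minimum to
infinity. So $G$, and with it $F=-(2\pi)^2\partial_uG$, is known at every accessible
energy. Using $d^2X=2\pi\,ds$ in the definition of $P$ gives Eq.~(\ref{general}).

For a dilute halo, $gn_c=\mu-s$ for $s<\mu$, so $U=\mu+|s-\mu|$ and $G(u,q)=N(u,q)$ for
$u>\mu$. The condensate region covers $\mu<U<2\mu$ once, and the wings cover $U>\mu$
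once. They contribute $N(\varepsilon+\mu,q)-N(\varepsilon+2\mu,q)$ and
$N(\varepsilon+\mu,q)$ to Eq.~(\ref{general}), whose sum is Eq.~(\ref{twoterm}).
Integrating over $K_x$ gives Eq.~(\ref{pixel}).

Equation~(\ref{pixel}) needs no derivative, no Abel transform and no fitted
spectrum. Its only parameter, $\sqrt{2\mu}$, is the radius of the condensate in the
rescaled picture. It amplifies absolute pixel errors by at most a factor of three. It
uses only the wings, yet returns the halo at all momenta, including those hidden
behind the condensate. Since $\bar f$ is known, Eq.~(\ref{scale}) also gives the actual
distribution, mode included, at any hold time.

The correction matters for exponents. Let $\eta=\varepsilon+q^2/2$ and take
$F\propto(\eta+U-\mu)^{-1-\gamma/2}$ at the energies of interest. On the row $q=0$,
\[
N\propto(s-\mu)^{-\gamma/2},\qquad
P\propto2\varepsilon^{-\gamma/2}-(\varepsilon+\mu)^{-\gamma/2}.
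\]
The apparent logarithmic slope at a fixed radius $\rho$ is
$-\gamma/(1-2\mu\lambda^2/\rho^2)$, which oscillates with the hold time. A bias remains
after the mode is removed. For $\gamma=3$ and $s=\varepsilon=3\mu$, the picture has slope
$-4.5$ while the true slope is $-3.4$. For the $2\times10^5$ atoms of
Ref.~\cite{Bahrami}, the Thomas-Fermi value is $\mu/h\approx2.1$~kHz, and this point lies
near $10~\mu{\rm m}^{-1}$.

Hartree-Fock theory omits phonons, but for a dilute halo they can be included.
Apply Eq.~(\ref{scale}) to the linearized three-dimensional Gross-Pitaevskii
equation. The only change from the trapped equation is that $q^2/2$ becomes
$\lambda^2q^2/2$. On the row $q=0$ the scaling is therefore still exact.

In the semiclassical Bogoliubov description \cite{Giorgini}, put $w=\mu-s$. The
quasiparticle energy is $H=\sqrt{\eta^2+2\eta w}$ inside the condensate and
$H=\eta+s-\mu$ outside. Suppose that the mode-free occupation at release is $F(H)$. It
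stays so for $q=0$. Quasiparticles in the wings are atoms, hence
\[
N(E+\mu)\equiv N(E+\mu,0)=(2\pi)^{-2}\int_E^\infty F(E')\,dE',\qquad E>0 .
\]
Inside, the atomic occupation is $(u^2+v^2)F+v^2$, where $u,v$ are the Bogoliubov
amplitudes and $u^2+v^2=(\eta+w)/H$. We leave out the zero-temperature term $v^2$, which
is fixed by $\mu$. At fixed $\eta$ we have $dw=H\,dH/\eta$ and
$\eta+w=(H^2+\eta^2)/2\eta$. With $\eta_+=\sqrt{\eta^2+2\mu\eta}$, this gives
\[
(2\pi)^2P(\eta)=\int_\eta^{\eta_+}\frac{H^2+\eta^2}{2\eta^2}\,F(H)\,dH
+\int_\eta^\infty F(H)\,dH .
\]
One integration by parts expresses this through the data:
\begin{equation}
P(\eta)=2N(\eta+\mu)-\Big(1+\frac\mu\eta\Big)N(\eta_++\mu)
+\frac1{\eta^2}\int_\eta^{\eta_+}E\,N(E+\mu)\,dE . \label{phonon}
\end{equation}
This holds in both the phonon and the particle regime, for wavelengths short compared
with the condensate radius. For $\eta\gg\mu$ we have $\eta_+\simeq\eta+\mu$, and it
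reduces to Eq.~(\ref{twoterm}).

A finite cigar can be treated as a stack of slices. This step is only a leading-order
approximation in $\alpha=\omega_z/\omega_r$, and we do not bound its error. Each atom keeps
its $z$ and $q$ during the fast radial expansion, and then drifts by $qT$. The factor
$\lambda$ is taken to be common to all slices, since the mode frequency does not depend on
density. Take a dilute Hartree-Fock halo $\bar f=F(\eta+\mu+|V-\mu|)$, with
$V=s+\alpha^2z^2/2$. On the row $z=0$ of the side picture, for $\sigma=Y^2/2>\mu$,
\begin{align*}
I(\sigma)&=\int\frac{dX_x\,d^2K\,dq}{(2\pi)^3}\,
F\Big(\sigma+\tfrac12\big[X_x^2+K^2+(1+\alpha^2T^2)q^2\big]\Big)\\
&=\frac{1}{2\pi\sqrt{1+\alpha^2T^2}}\int_0^\infty u\,F(\sigma+u)\,du .
\end{align*}
Thus $F=2\pi\sqrt{1+\alpha^2T^2}\,I''$. The volume element is $4\pi\sqrt{2V}\,dV/\alpha$, so the
momentum distribution of the whole halo is
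\begin{equation}
P(\eta)=\frac{\sqrt{2(1+\alpha^2T^2)}}{\pi\alpha}
\int_0^\infty\sqrt V\;I''\big(\eta+\mu+|V-\mu|\big)\,dV . \label{cigar}
\end{equation}
Here the axial flight need not be long compared with the cloud.

\medskip
Finally, we return to Eqs.~(\ref{gp})--(\ref{vlasov}) and drop the hypothesis
(\ref{ergodic}). Write $W=2g\bar n$.

\textbf{Result 3 (what survives without ergodicity).} \textit{(a) Take any solution,
stationary or not. The mode-free kinetic energy $\varepsilon$ of a halo atom at time $\tau$
differs from its coordinate $s$ in the rescaled picture at $\tau+\pi/2$ by at most}
\begin{equation}
\Delta=\sup W+\sup\left|W+\tfrac12\bm X\cdot\nabla W\right|
+\frac\pi4\sup|\partial_\tau W| . \label{Delta}
\end{equation}
\textit{The number of halo atoms with $\varepsilon>\varepsilon_0$ thus lies between the
numbers seen at $s>\varepsilon_0+\Delta$ and at $s>\varepsilon_0-\Delta$. For a dilute halo
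around a stationary Thomas-Fermi condensate, $\Delta=4\mu$.}

\textit{(b) In the latter setting there are two stationary axisymmetric halos that give
the same pictures for every $\Omega(t)$, although their normalized momentum
distributions are at total variation distance $2/3$. No analysis of such pictures can
guarantee an error in $\varepsilon$ below $\mu/2$, even at arbitrarily high energy.}

For (a), start the clock at $\tau=0$ and follow
$\bm\xi=\bm X\sin\tau+\bm K\cos\tau$ along a characteristic. It equals $\bm K$ at
$\tau=0$ and $\bm X$ at $\tau=\pi/2$, and $d\bm\xi/d\tau=-\cos\tau\,\nabla W$. Since
$\bm K\cdot\nabla W=dW/d\tau-\partial_\tau W$,
\[
\frac{d}{d\tau}\frac{\xi^2}2=-\tfrac12\sin2\tau\;\bm X\cdot\nabla W
-\cos^2\tau\left(\frac{dW}{d\tau}-\partial_\tau W\right).
\]
Integrating the $dW/d\tau$ term by parts gives the identity
\[
s(\pi/2)-\varepsilon(0)=W\big|_{\tau=0}-\int_0^{\pi/2}
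\left[\sin2\tau\left(W+\tfrac12\bm X\cdot\nabla W\right)
-\cos^2\tau\,\partial_\tau W\right]d\tau .
\]
The weights $\sin2\tau$ and $\cos^2\tau$ integrate to $1$ and $\pi/4$, which proves
Eq.~(\ref{Delta}). In the Thomas-Fermi case, $W=2\mu-2s$ and
$W+\tfrac12\bm X\cdot\nabla W=2\mu-4s$ for $s<\mu$, and both vanish outside. Each supremum
is then $2\mu$. By Result 1 a series of pictures records $W(\bm X,\tau)$, so $\Delta$ can
be evaluated from the data.

For (b), let $h=\varepsilon+\mu+|s-\mu|$ be the transverse energy. Fix $E\ge3\mu$ and
any axial profile $\chi(q)$. Define
\[
\bar f_A=\chi\,\delta(h-E),\qquad
\bar f_B=\chi\Big[\delta(h-E+\mu)+\pi\,\mathbf 1_{E-\mu<s<E}
\sum_\pm\delta^2(\bm K\mp\hat{\bm z}\times\bm X)\Big].
\]
Functions of $h$ are stationary. So is the last term, which describes circular
orbits lying outside the condensate.

For $E'\ge2\mu$, the integral $\int\delta(h-E')\,d^2K$ equals $2\pi$ for $0<s<E'$ and
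vanishes beyond. The circular orbits contribute $2\pi$ for $E-\mu<s<E$. The two halos
therefore have the same density and produce the same mean field. By
Eq.~(\ref{scale}) they give identical pictures for every $\Omega(t)$ and every
amplitude of the mode.

Their momenta differ. The integral $\int\delta(h-E')\,d^2X$ is $2\pi$ times the number
of roots of $U(s)=E'-\varepsilon$. That number is one for $\varepsilon<E'-2\mu$, two for
$E'-2\mu<\varepsilon<E'-\mu$, and zero above. The circular orbits have $\varepsilon=s$.
For $E=3\mu$ the fractions of atoms in each interval are
\begin{equation}
\begin{array}{l|ccc}
 &(0,\mu)&(\mu,2\mu)&(2\mu,3\mu)\\ \hline
\text{either picture, in } s &1/3&1/3&1/3\\
\text{halo } A\text{, in } \varepsilon &1/3&2/3&0\\
\text{halo } B\text{, in } \varepsilon &2/3&0&1/3
\end{array} \label{table}
\end{equation}
Each distribution is uniform within each interval, so the total variation distance
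between $A$ and $B$ is $\tfrac12(\tfrac13+\tfrac23+\tfrac13)=\tfrac23$. For any $E\ge3\mu$, the
largest kinetic energy is $E-\mu$ in $A$ and $E$ in $B$. Any reconstruction from the
pictures misses one of these by at least $\mu/2$, which completes the proof.

\section{Conclusions}

Within collisionless theory for a cylindrical cloud, the coupling reported in
Ref.~\cite{Bahrami} can be undone exactly. Equation~(\ref{three}) removes the mode, and
Eqs.~(\ref{general})--(\ref{phonon}) turn the remaining picture into the in-trap
momentum distribution of an ergodic halo. For other halos the pictures fix kinetic
energies only to within an error of order $\mu$. Doing better requires a different
probe, such as Bragg spectroscopy or a release with the interactions switched off.

The treatment has limits. It neglects collisions during the expansion and between
the three hold times. It does not describe a tangle of bent vortices in the
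condensate. Other transverse modes enter only through the bound (\ref{Delta}), and the
axial and scissors modes lie outside the model. We have analyzed no data. A direct
first test is whether pictures at different hold times collapse onto one profile
under the rescaling (\ref{three}).

\end{document}
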